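\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Cost of Mutual Search:
Tight Bounds, Asynchrony, and Bidirectional Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mutual search problem, two agents occupy two of $n$ sites and must find
each other by querying sites one at a time. Buhrman, Franklin, Garay, Hoepman,
Tromp, and Vit\'anyi (J.~ACM, 1999) showed that the deterministic cost lies
between $0.536n$ and $0.586n$ queries for synchronous agents, and between
$0.536n$ and $0.896n$ in their asynchronous model. We close both gaps. We
determine the synchronous cost exactly for every $n$; it is $(2-\sqrt2)n+O(1)$.
The asynchronous cost is $\frac{3-\sqrt2}{2}n+O(1)$, or about $0.793n$. We also
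disprove their conjecture that asynchronous agents gain nothing when two sites
are allowed to query each other, and we reduce the expected cost with private
coins from about $n/2$ to about $7n/16$.
\end{abstract}

\section{Introduction}

In the \emph{Mutual Search} problem~\cite{BFGHTV}, two agents are placed at two
different sites out of $n$. Each knows only its own site, and it can query any
other site to ask whether somebody is there. The search ends with the first
positive answer. We wish to minimize the total number of queries that the two
agents make, in the worst case over their placement.

The original illustration has two friends staying in a hotel with $1000$ rooms,
neither knowing the other's room number. One might expect that they need $999$
telephone calls. If they have agreed on a timetable, however, then a telephone
that fails to ring is informative, and $586$ calls are enough. It follows from
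this paper that $585$ calls are not.

Formally, a deterministic algorithm gives each site $u$ a \emph{row}, which is
the list of distinct sites that an agent at $u$ will query, in order. We write
$D_u$ for the length of this row. If $v$ appears in it, we write $u\to v$, and
we let $p_u(v)\in\{1,\dots,D_u\}$ be the \emph{position} of that query. For
every two sites, at least one must query the other. Each pair of sites has a
cost, and the cost of the algorithm is the largest of these. There are three
versions of the problem.
\begin{itemize}
\item
\emph{Synchronous} version. All queries of all sites are arranged in one total
order, their order in time. If two sites query each other, then the later query
can be dropped, so we assume that every pair has exactly one query. The cost of
$u\to v$ is $p_u(v)$ plus the number of queries in the row of $v$ that precede
it. Let $S(n)$ be the optimal cost.
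\item
\emph{Unidirectional asynchronous} version. Every pair again has exactly one
query, but an adversary interleaves the two rows. It can let the target finish
its whole row first, so the cost of $u\to v$ is $p_u(v)+D_v$. This is the
asynchronous model of~\cite{BFGHTV}. Let $A(n)$ be the optimal cost.
\item
\emph{Bidirectional asynchronous} version. The adversary is the same, but two
sites may query each other. We call such a pair \emph{double} and any other pair
\emph{single}. A single pair $u\to v$ costs $p_u(v)+D_v$, as before, and a
double pair costs $p_u(v)+p_v(u)-1$. Let $B(n)$ be the optimal cost.
\end{itemize}
Note that $S(n)\le B(n)\le A(n)$, and that deleting a site from an algorithm
never increases its cost.

\subsection{Related Prior Work}

The problem is due to Buhrman {\it et al.}~\cite{BFGHTV}. Their synchronous
algorithm, called Smooth Retiring, has cost about $(2-\sqrt2)n\approx0.586n$,
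and they prove a lower bound of $(4-2\sqrt3)(n-1)\approx0.536n$. By reordering
the rows of the same algorithm, they obtain an asynchronous cost of about
$\frac{5-\sqrt2}{4}n\approx0.896n$ (their conference version announces $0.88n$).
Their only asynchronous lower bound is the synchronous one. They also conjecture
that every bidirectional algorithm can be replaced by a unidirectional one of no
greater cost, that is, that $B(n)=A(n)$. We know of no later progress on these
deterministic questions.

For randomized synchronous agents with private coins, Buhrman {\it et al.}\
achieve an expected cost of about $(n+1)/2$. Lotker and Patt-Shamir~\cite{LP}
prove a lower bound of $(n+1)/3$ and match it with shared coins, and
Hoepman~\cite{Hoepman} studies randomized search with more than two agents.
Distributed match-making~\cite{MV} and rendezvous on discrete
locations~\cite{AW} are similar in spirit, but they have different rules and
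cost measures.

\subsection{Our Results}

For $n\ge2$, let $c_n$ be the least positive integer $c$ such that
\begin{equation}\label{eq:cn}
\binom{n-c}{2}\le\left\lfloor\frac{c^2}{4}\right\rfloor ,
\end{equation}
and let
\[
\alpha=\frac{3-\sqrt2}{2}=0.7928\ldots
\]
We prove the following.
\begin{enumerate}
\item
$S(n)=c_n$ for every $n\ge2$. This raises the lower bound from $0.536n$ to
$0.586n$ and shows that Smooth Retiring is exactly optimal
(Theorem~\ref{thm:sync-lower}).
\item
$A(n)=\alpha n+O(1)$. This improves both the upper bound of $0.896n$ and the
lower bound of $0.536n$ (Theorems~\ref{thm:async-upper}
and~\ref{thm:async-lower}).
\item
There is a constant $\eta>0$ such that $B(n)\le(\alpha-\eta)n$ for all large
$n$. Hence the conjecture that $B(n)=A(n)$ is false
(Theorem~\ref{thm:bi-upper}).
\item
$B(n)\ge0.716n-O(1)$ (Theorem~\ref{thm:bi-lower}).
\item
With private coins, synchronous agents can achieve an expected cost of
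$7\lceil n/16\rceil$ (Theorem~\ref{thm:random}).
\end{enumerate}
We do not determine the optimal constant for bidirectional algorithms or for
private coins.

The earlier lower bound estimates the length of each row separately. Our
synchronous lower bound instead removes one well-chosen site at a time, and
lowers the cost by two with each removal. The asynchronous bounds come from two
constraints on the sorted row lengths, which a three-group algorithm satisfies
with near equality. A small perturbation of that algorithm refutes the
conjecture.

\section{Deterministic Algorithms}

We give one algorithm for each version of the problem.

\subsection{A Synchronous Algorithm}

The algorithm in this subsection is Smooth Retiring. Both it and
condition~\eqref{eq:cn} are due to Buhrman {\it et al.}~\cite{BFGHTV}. We repeat
the analysis because we need the exact cost for every $n$.\footnote{The cost is
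stated in~\cite{BFGHTV} as $\lceil(2-\sqrt2)(n-1)\rceil$. This value does not
always satisfy~\eqref{eq:cn}, which the construction requires. For $n=6$, for
instance, it is $3$, whereas $c_6=4$.}

Let $c=c_n$ and $u=n-c$. Since $n-1$ satisfies~\eqref{eq:cn}, we have $u\ge1$.
Moreover,
\[
\lfloor c/2\rfloor\le u\le c .
\]
Indeed, $u\ge c+1$ would violate~\eqref{eq:cn}. If $u+1\le c/2$, then
$\binom{u+1}{2}\le c(c-2)/8\le\lfloor(c-1)^2/4\rfloor$, contrary to the
minimality of $c$.

Name the sites $a_0,\dots,a_{u-1}$ and $b_0,\dots,b_{c-1}$, and perform the
following steps in order.
\begin{enumerate}
\item
For $j=0,\dots,c-1$, site $b_j$ makes $\lceil j/2\rceil$ queries. Over the whole
step, the targets run cyclically through $a_0,\dots,a_{u-1}$. No row repeats a
target, since $\lceil j/2\rceil\le u$.
\item
Each $a_i$ queries the next $\lfloor(u-1)/2\rfloor$ of the $a$-sites in cyclic
order. If $u$ is even and $i<u/2$, it also queries $a_{i+u/2}$.
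\item
Each $a_i$ queries those $b_j$ that have not queried it, in order of
decreasing~$j$.
\item
For $i=0,\dots,c-2$, site $b_i$ queries $b_{c-1},b_{c-2},\dots,b_{i+1}$.
\end{enumerate}

\begin{theorem}[Buhrman {\it et al.}~\cite{BFGHTV}]\label{thm:sync-upper}
$S(n)\le c_n$.
\end{theorem}
\begin{proof}
Queries in Step~1 cost at most $\lfloor c/2\rfloor$, and queries in Step~2 cost
at most $u\le c$. Let $h_i$ be the number of times that $a_i$ is queried in
Step~1. That step has $\lfloor c^2/4\rfloor\ge\binom u2$ queries, dealt out
cyclically, so $a_i$ makes at most $h_i$ queries in Step~2.

Consider $a_i\to b_j$ in Step~3, and let $g$ be the number of sites among
$b_0,\dots,b_{j-1}$ that query $a_i$. These sites make
$\lfloor j/2\rfloor\lceil j/2\rceil\le\lfloor j/2\rfloor u$ queries in Step~1,
so $g\le\lfloor j/2\rfloor$. The position of $a_i\to b_j$ is at most
$h_i+(c-j)-(h_i-g)$. Its cost is therefore at most
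$c-j+g+\lceil j/2\rceil\le c$.

Finally, $b_i\to b_j$ in Step~4 costs
$\lceil i/2\rceil+(c-j)+\lceil j/2\rceil\le c$, because $i<j$.
\end{proof}

\subsection{A Unidirectional Asynchronous Algorithm}\label{sec:uni}

As observed in~\cite{BFGHTV}, an asynchronous agent should query the sites with
long rows first. We apply this rule to a new tournament. Assume that $n$ is
large, let $k=\lceil(1-1/\sqrt2)n\rceil$, and let $m=n-2k$, so that
$m\le\sqrt2\,k$. Number the sites $1,\dots,n$. Let $P$ be the first $k$ sites,
$M$ the next $m$, and $Q$ the last $k$.
\begin{enumerate}
\item
For $i<j$ in $P\cup M$, let $i\to j$ if $j-i$ is odd, and $j\to i$ otherwise.
\item
Every site of $P$ queries every site of $Q$.
\item
For $i<j$ in $Q$, let $i\to j$.
\item
For $t=1,\dots,m$, site $k+t$ is queried by $\lfloor t/2\rfloor\le k$ sites of
$Q$, and it queries the rest of $Q$. Over the whole step, the querying sites run
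cyclically through $Q$.
\item
Every row is sorted in increasing order.
\end{enumerate}

\begin{theorem}\label{thm:async-upper}
$A(n)\le\alpha n+O(1)$.
\end{theorem}
\begin{proof}
For $s\le k+m$, a site of $P\cup M$ queries at most $s/2+1$ of the first $s$
sites. A site of $Q$ queries no site of $P$ and at most
$\lceil m^2/(4k)\rceil\le k/2+1$ sites of $M$. This gives the following upper
bounds, up to additive constants.
\begin{center}
\begin{tabular}{lll}
Target & Position of the query & Length of the target's row\\ \hline
in $P$ & $k/2$ & $(k+m)/2+k$\\
$k+t\in M$ & $(k+t)/2$ & $(k+m)/2+k-t/2$\\
$k+m+r\in Q$ & $(k+m)/2+r$ & $k/2+k-r$
\end{tabular}
\end{center}
On each line, the two bounds add up to $2k+m/2=k+n/2=\alpha n+O(1)$.
\end{proof}

\subsection{A Bidirectional Asynchronous Algorithm}

In the previous algorithm, the sites of $P$ have the longest rows, so they can
be queried only near the start of a row. A query to $P$ can be postponed if its
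target returns the query early enough. Postponing frees valuable early
positions, while the return queries lengthen the rows of $P$. We show that the
gain can slightly exceed the loss.

Fix a sufficiently small constant $\eps>0$. In this subsection, let
\[
m=\sqrt2+9.7\eps,\qquad f=\tfrac12-2\eps,\qquad \sigma=\tfrac12+\eps,\qquad
\gamma=2+\tfrac m2+2m\eps .
\]
For a large integer $N$, we use a group $P$ of $N$ sites, a group $M$ of sites
$M_t$ with $0<t\le m$, and a group $Q$ of sites $Q_r$ with $0<r\le1$, where $t$
and $r$ range over the multiples of $1/N$. Our aim is a cost of
$(\gamma+o(1))N$.

We need three auxiliary functions. With $\tau$ uniform on $[0,1]$, define
\begin{align*}
\rho(r)&=2\eps\cdot\mathbf 1\bigl[1-\tfrac m2-4\eps\le r\bigr]
        +m\eps\cdot\Pr\bigl[1-\tfrac\tau2-4\eps\le r\bigr],\\
y(r)&=\tfrac12+m\eps-\rho(r),\\
z(t)&=\max\{0,\ \sigma t-(2m+3)\eps\},
\end{align*}
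and let $Y=\int_0^1y(r)\,dr$ and $Z=\int_0^mz(t)\,dt$. Note that
$0\le\rho(r)\le\rho(1)=(2+m)\eps$.

Every row consists of four consecutive phases. Queries in Phases~2 and~4 carry a
real \emph{index} and are sorted by it. All other ties are broken arbitrarily.
The query of a single pair is placed according to its target: a query to $P$
goes in Phase~1, a query to $M_t$ goes in Phase~2 with index $t$, and a query to
$Q_r$ goes in Phase~4 with index $r$.

We decide the pairs independently at random, as follows. The randomness serves
only to prove that a good deterministic algorithm exists.
\begin{enumerate}
\item
Two sites of $P$ form a single pair with probability $2f$, and a double pair
with probability $4\eps$. In a double pair, one query goes in Phase~3 and the
other goes in Phase~4 with index $1-m/2-4\eps$. In either case, a fair coin
assigns the two roles.
\item
For $v\in P$ and $w\in M$, we take the single pair $v\to w$ with probability
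$\sigma$, the single pair $w\to v$ with probability $f$, and a double pair with
probability $\eps$. For a double pair, draw $\tau$ uniformly from the multiples
of $1/N$ in $(0,1]$. Then $w\to v$ goes in Phase~2 with index $\tau$, and
$v\to w$ goes in Phase~4 with index $1-\tau/2-4\eps$.
\item
Two sites of $M$ form a single pair, directed by a fair coin.
\item
Every site of $P$ queries every site of $Q$, and $Q_r\to Q_{r'}$ whenever
$r<r'$. These pairs are single.
\item
The sites $M_t$ and $Q_r$ form a single pair. We take $Q_r\to M_t$ with
probability $z(t)y(r)/Y$, and $M_t\to Q_r$ otherwise.
\end{enumerate}
The probability in Step~5 lies in $[0,1]$ for small $\eps$, because
$\max z\to1/\sqrt2$ and $y/Y\to1$ uniformly as $\eps\to0$.

The first lemma below explains the choice of $m$, and the second bounds the
cost.

\begin{lemma}\label{lem:numbers}
If $\eps>0$ is small enough, then $Z<Y$ and $\gamma<\alpha(2+m)$.
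\end{lemma}
\begin{proof}
Write $\mu=9.7$. Up to terms of order $\eps^2$, we have
$\int_0^1\rho=2\eps\cdot\frac m2+\frac{m\eps}{4}$, and so
\begin{align*}
Y&=\frac12-\frac{\sqrt2}{4}\,\eps+O(\eps^2),\\
Z&=\frac{\sigma m^2}{2}-m(2m+3)\eps+O(\eps^2)
  =\frac12+\Bigl(\frac{\mu}{\sqrt2}-3-3\sqrt2\Bigr)\eps+O(\eps^2).
\end{align*}
The first claim follows from $\mu<3\sqrt2+11/2=9.742\ldots$\,. Next, since
$\alpha(2+\sqrt2)=2+\sqrt2/2$,
\[
\gamma-\alpha(2+m)
=\Bigl(2\sqrt2-\bigl(1-\tfrac1{\sqrt2}\bigr)\mu\Bigr)\eps+O(\eps^2).
\]
The second claim follows from $\mu>4+4\sqrt2=9.656\ldots$\,.
\end{proof}

\begin{lemma}\label{lem:bi-cost}
For fixed small $\eps$ and $N\to\infty$, some outcome of the construction has
cost at most $(\gamma+o(1))N$.
\end{lemma}
\begin{proof}
Consider the number of queries in a given row up to and including a given phase
and index. This is a sum of independent indicator variables, one for each other
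site, and there are $O(N^2)$ such counts. By Hoeffding's inequality and a union
bound, there is an outcome in which every count is within $N^{2/3}$ of its
expectation. Fix such an outcome. From now on, we divide all counts by $N$ and
omit additive errors that are uniformly $o(1)$. In particular, we replace sums
over sites by integrals.

A site of $P$ makes $\rho(r)$ Phase~4 queries that belong to double pairs and
have index at most $r$. The site $M_t$ is queried by $z(t)$ sites of $Q$. The
site $Q_r$ queries $y(r)Z/Y$ sites of $M$, which is at most $y(r)$ by
Lemma~\ref{lem:numbers}.

\emph{Positions.} We claim that the following bounds hold in every row.
\begin{center}
\begin{tabular}{ll}
Query & Position at most\\ \hline
Phase 1 & $f$\\
Phase 2, index $t$ & $f+\sigma t$\\
Phase 3 & $f+\sigma m+2\eps=\frac12+\sigma m$\\
Phase 4, index $r$ & $\frac12+\sigma m+r+\rho(r)$
\end{tabular}
\end{center}
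For a row of $P$, these are the expected counts.

A row of $M$ has $f$ queries in Phase~1. Through index $t$ of Phase~2, it has
$f+t/2+\eps\min\{t,1\}\le f+\sigma t$ queries. Its Phase~3 is empty, and its
Phase~4 has at most $r$ queries through index $r$.

A row of $Q$ has empty Phases~1 and~3, and its Phase~2 has at most
$\frac12+m\eps\le2f$ queries. Through index $t$, it therefore has at most
$\min\{2f,t\}\le f+t/2$ queries. Its Phase~4 has at most $r$ queries through
index $r$. This proves the claim.

\emph{Single pairs.} The row lengths are at most
\begin{align*}
\tfrac12+\sigma m+1+(2+m)\eps&=\gamma-f
   &&\text{for a site of }P,\\
f+\tfrac m2+\eps+1-z(t)&\le\gamma-(f+\sigma t)
   &&\text{for }M_t,\\
y(r)+1-r&=\gamma-\bigl(\tfrac12+\sigma m+r+\rho(r)\bigr)
   &&\text{for }Q_r.
\end{align*}
Adding the position bounds for Phases~1, 2, and~4, respectively, shows that
every single pair costs at most $\gamma$.

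\emph{Double pairs.} For a double pair within $P$, the two positions add up to
at most
\[
2\bigl(\tfrac12+\sigma m\bigr)+\bigl(1-\tfrac m2-4\eps\bigr)+(2+m)\eps
=\gamma-(2-m)\eps\le\gamma .
\]
For a double pair between $P$ and $M$, they add up to at most
\[
(f+\sigma\tau)+\bigl(\tfrac12+\sigma m\bigr)
+\bigl(1-\tfrac\tau2-4\eps\bigr)+(2+m)\eps
=\gamma-(4-\tau)\eps\le\gamma .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:bi-upper}
There is a constant $\eta>0$ such that $B(n)\le(\alpha-\eta)n$ for all
sufficiently large $n$.
\end{theorem}
\begin{proof}
Take $N=\lceil(n+1)/(2+m)\rceil$, so that the construction has at least $n$
sites, and delete the surplus. By Lemma~\ref{lem:bi-cost},
$B(n)\le(\gamma/(2+m)+o(1))n$. By Lemma~\ref{lem:numbers},
$\gamma/(2+m)<\alpha$.
\end{proof}

\section{Lower Bounds}

Two questions remain about the synchronous and unidirectional algorithms above.
\begin{itemize}
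\item
Can any synchronous algorithm beat Smooth Retiring?
\item
Can any unidirectional asynchronous algorithm beat the constant $\alpha$?
\end{itemize}
We show that both answers are negative, and then we give a lower bound for
bidirectional algorithms.

\subsection{Synchronous Agents}

For the sake of induction, we allow some pairs of sites to have no query. A
\emph{schedule} is a totally ordered set of queries with at most one query for
each pair of sites. Rows and costs are defined as for a synchronous algorithm,
and the empty schedule has cost $0$. In a schedule of cost at most $c$, every
row has length at most $c$. We call a site \emph{full} if its row has length
exactly $c$.

\begin{lemma}\label{lem:delete}
Suppose that a schedule on $n\ge2$ sites has cost at most $c$, where $c\ge2$.
Then we can delete one site and at most $2(n-1)$ queries, including all queries
to and from that site, so that the remaining schedule has cost at most $c-2$.
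\end{lemma}
\begin{proof}
If some site has an empty row, let $v$ be such a site. Otherwise, let $v$ be the
site whose first query comes latest.

We claim that $v$ queries no full site. Suppose that $v\to u$ and $u$ is full.
Then the row of $v$ is nonempty, and so all rows are nonempty. The last query of
$u$, say $u\to w$, has position $c$. Its cost is at most $c$, so it precedes the
first query of $w$. By the choice of $v$, it also precedes the first query of
$v$. Thus all $c$ queries of $u$ precede $v\to u$, which then costs at least
$c+1$. This contradiction proves the claim.

Delete $v$ and its row. In the row of every other site $u$, do the following.
\begin{enumerate}
\item
Delete the first query and the query to $v$, if they exist. They may be the same
query.
\item
If $c-1$ queries remain, delete the last of them.
\end{enumerate}
The second step applies only if $u$ is full and lost exactly one query in the
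first step. So each of these rows loses at most two queries, and ends with
length at most $c-2$. If $v\to u$, then $u$ is not full and does not query $v$,
so it loses at most one query. The total number of deleted queries is therefore
at most
\[
D_v+D_v+2(n-1-D_v)=2(n-1).
\]

Now consider a surviving query $u\to w$. If no query of $w$ preceded it in the
original schedule, then its new cost is its new position, which is at most
$c-2$. Otherwise, it was preceded by the first query of $w$ and by the first
query of $u$. Both have been deleted, so its cost has dropped by at least two.
\end{proof}

\begin{lemma}\label{lem:count}
Let $n>c\ge0$ be integers. A schedule on $n$ sites with cost at most $c$ has at
most $cn-\lfloor(c+1)^2/4\rfloor$ queries.
\end{lemma}
\begin{proof}
We use induction on $c$. If $c=0$, there are no queries. If $c=1$, every row has
at most one query, and the target of the last query, if there is one, has an
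empty row. So there are at most $n-1$ queries. If $c\ge2$, then by
Lemma~\ref{lem:delete} and induction, the number of queries is at most
\[
(c-2)(n-1)-\left\lfloor\frac{(c-1)^2}{4}\right\rfloor+2(n-1)
=cn-\left\lfloor\frac{(c+1)^2}{4}\right\rfloor .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sync-lower}
For every $n\ge2$, we have $S(n)=c_n$. In particular,
\[
(2-\sqrt2)(n-1)\le S(n)\le\bigl\lceil(2-\sqrt2)n\bigr\rceil .
\]
\end{theorem}
\begin{proof}
Let $c=S(n)$. By Theorem~\ref{thm:sync-upper}, $c\le c_n<n$. An algorithm has
$\binom n2$ queries, so Lemma~\ref{lem:count} gives
\[
\binom{n-c}{2}=\binom n2-cn+\binom{c+1}{2}
\le\binom{c+1}{2}-\left\lfloor\frac{(c+1)^2}{4}\right\rfloor
=\left\lfloor\frac{c^2}{4}\right\rfloor .
\]
Hence $c\ge c_n$. For the two estimates, observe that for $c\le n$,
condition~\eqref{eq:cn} implies $n-c-1\le c/\sqrt2$ and is implied by
$n-c\le c/\sqrt2$.
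\end{proof}

For the hotel, $\binom{415}{2}=85905$ exceeds $\lfloor585^2/4\rfloor=85556$,
while $\binom{414}{2}=85491$ is less than $586^2/4=85849$. So $S(1000)=586$.

\subsection{Asynchronous Agents}

Fix an asynchronous algorithm of cost $c$, and number the sites so that
$D_1\ge D_2\ge\dots\ge D_n$. A pair costs at least the position of any of its
queries, so $D_1\le c$. Let $d$ be the number of double pairs.

\begin{lemma}\label{lem:top}
For every $s$, we have $D_s\le c-\frac{s-1}{2}+\frac ds$.
\end{lemma}
\begin{proof}
Let $x=\frac{s-1}{2}-\frac ds$. We may assume that $x>0$, since $D_s\le c$. The
first $s$ sites span at least $\binom s2-d=sx$ single pairs, so one of these
sites makes the query in at least $x$ of those pairs. The last such query in its
row has position at least $x$, and its target has a row of length at least
$D_s$. Thus $x+D_s\le c$.
\end{proof}

\begin{lemma}\label{lem:bottom}
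If $d=0$, then $D_1+D_s\le c+n-s$ for every $s$.
\end{lemma}
\begin{proof}
Let $x=D_1-(n-s)$, and again assume that $x>0$. Site~$1$ queries at least $x$ of
the first $s$ sites. The last of these queries costs at least $x+D_s$.
\end{proof}

\begin{theorem}\label{thm:async-lower}
$A(n)=\alpha n+O(1)$. Consequently, $A(n)-B(n)=\Omega(n)$.
\end{theorem}
\begin{proof}
Let $d=0$ and $k=\lfloor(1-1/\sqrt2)n\rfloor$. Bound the lengths of the first
$k$ rows by $D_1$, those of the last $k$ rows by Lemma~\ref{lem:bottom}, and the
rest by Lemma~\ref{lem:top}. The terms involving $D_1$ cancel:
\begin{align*}
\binom n2=\sum_{s=1}^nD_s
&\le kD_1+\sum_{s=k+1}^{n-k}\Bigl(c-\frac{s-1}{2}\Bigr)
      +\sum_{s=n-k+1}^{n}(c-D_1+n-s)\\
&=(n-k)c-\frac{(n-2k)(n-1)}{4}+\binom k2 .
\end{align*}
Therefore
\[
(n-k)c\ge\frac{3n^2}{4}-\frac{kn}{2}-\frac{k^2}{2}-O(n)
=\frac{3\sqrt2-2}{4}\,n^2-O(n).
\]
Since $n-k=n/\sqrt2+O(1)$, we get $c\ge\alpha n-O(1)$. The two statements now
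follow from Theorems~\ref{thm:async-upper} and~\ref{thm:bi-upper}.
\end{proof}

A double pair weakens Lemma~\ref{lem:top}, but it also takes up an extra
position. Balancing these two effects gives a bound for all asynchronous
algorithms.

\begin{theorem}\label{thm:bi-lower}
$B(n)\ge\bigl(\frac34-\frac1{4e^2}\bigr)n-O(1)\ge0.716n-O(1)$.
\end{theorem}
\begin{proof}
Let $k=\lceil n/e\rceil$, so that $\sum_{s=k+1}^n1/s\le\ln(n/k)\le1$. Use
$D_s\le c$ for $s\le k$, and Lemma~\ref{lem:top} for $s>k$. Then
\[
\binom n2+d=\sum_{s=1}^nD_s
\le cn-\frac12\left(\binom n2-\binom k2\right)+d .
\]
Hence $cn\ge\frac32\binom n2-\frac12\binom k2$, which gives the bound.
\end{proof}

\section{Searching with Private Coins}

Suppose now that the agents are synchronous and that each may toss its own
coins. The search must always succeed, and we measure the expected number of
queries for the worst placement. The algorithm of Buhrman
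{\it et al.}~\cite{BFGHTV} shuffles the rows of a nearly regular tournament and
has cost about $n/2$. We do better by combining shuffled rows with a feature of
Smooth Retiring, in which the sites that act last also make a few queries at the
very beginning.

Let $N=\lceil n/16\rceil$; we may assume that $n=16N$. Order the sites, and
split them into consecutive groups $U$, $W$, and $L$, of sizes $3N$, $11N$, and
$2N$. Within each of the following steps, the sites take turns in this order.
\begin{enumerate}
\item
Each site of $L$ queries all of $U$.
\item
Each site of $U$ queries the later sites of $U\cup W$, in uniformly random
order.
\item
Each site of $W$ queries two blocks, each in uniformly random order: the later
sites of $W$, and all of $L$. It puts the block $L$ first with probability
$3/4$.
\item
Each site of $L$ queries the later sites of $L$, in uniformly random order.
\end{enumerate}
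Every pair of sites has a query. The length of every turn is fixed in advance,
so no shared randomness is needed.

\begin{theorem}\label{thm:random}
With private coins, synchronous mutual search can be solved with at most
$7\lceil n/16\rceil$ expected queries for every placement of the agents.
\end{theorem}
\begin{proof}
A query in Step~1 costs at most $3N$. In Step~2, the row has fewer than $14N$
queries and the target has made none, so the expected cost is at most $7N$.

In Step~3, a target in $W$ has made no queries, and the expected cost is at most
$\frac{11N}{2}+\frac34\cdot2N=7N$. A target in $L$ has made $3N$ queries, and
the expected cost is at most
\[
3N+\frac{2N+1}{2}+\frac{11N-1}{4}=\frac{27N+1}{4}\le7N .
\]

In Step~4, both sites have made $3N$ queries in Step~1, and the expected
position within the turn is at most $N$. The expected cost is again at most
$7N$.
\end{proof}

\section{Conclusion}

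We have found the deterministic cost of two-agent mutual search exactly in the
synchronous model, and up to an additive constant in the asynchronous model of
Buhrman {\it et al.} We have also shown that bidirectional queries strictly help
asynchronous agents. Several questions remain.
\begin{itemize}
\item
What is the optimal constant for bidirectional algorithms? It is at least
$0.716$ and strictly less than $\alpha$. Our saving $\eta$ is very small, and we
have not tried to optimize it.
\item
What is the optimal constant with private coins? It lies between $1/3$ and
$7/16$.
\item
Does Lemma~\ref{lem:delete} have an analogue for three or more agents?
\end{itemize}

\begin{thebibliography}{9}

\bibitem{AW}
E.~J. Anderson and R.~R. Weber.
The rendezvous problem on discrete locations.
\emph{Journal of Applied Probability}, 27:839--851, 1990.

\bibitem{BFGHTV}
H.~Buhrman, M.~Franklin, J.~A. Garay, J.-H. Hoepman, J.~Tromp, and P.~Vit\'anyi.
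Mutual search.
\emph{Journal of the ACM}, 46(4):517--536, 1999.
Preliminary version in SODA 1998.
Statements are cited from arXiv:cs/9902005, where the conjecture on
bidirectional algorithms appears in a footnote to Section~3.

\bibitem{Hoepman}
J.-H. Hoepman.
Randomised mutual search for $k>2$ agents.
In \emph{Distributed Computing (DISC)}. Springer, 2001.

\bibitem{LP}
Z.~Lotker and B.~Patt-Shamir.
A note on randomized mutual search.
\emph{Information Processing Letters}, 71:187--191, 1999.

\bibitem{MV}
S.~J. Mullender and P.~M.~B. Vit\'anyi.
Distributed match-making.
\emph{Algorithmica}, 3:367--391, 1988.

\end{thebibliography}

\end{document}
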